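# Patched Padé approximants and the Baker-Gammel-Wills conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general convergence theorems for diagonal Padé approximants allow exceptional sets. Baker, Gammel and Wills conjectured that passing to a subsequence removes these sets, and Lubinsky showed that it does not. We show that they can be removed by choosing, at each point, between two consecutive approximants according to the size of their denominators. For every analytic function and every $n$, one such patched approximant of order at most $n$ has uniform error at most $C^n$ times the error of best rational approximation of degree $n$ on a larger set. We deduce locally uniform convergence for all functions meromorphic in the plane, and convergence in a ball of absolute radius for all functions meromorphic in the unit ball. In both cases this answers Lubinsky's question on pointwise convergence. For functions with branchpoints, we obtain locally uniform convergence in Stahl's domain, at Stahl's rate.

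## 1. Introduction

Let $f$ be analytic at $0$. For each $n\ge 0$, fix polynomials $P_n$ and $Q_n\not\equiv 0$, of degree at most $n$, such that

$$R_n:=fQ_n-P_n=O(z^{2n+1}). \tag{1.1}$$

The quotient $[n/n]=P_n/Q_n$ is the $n$th diagonal Padé approximant. It does not depend on the choice made, and its value at $0$ is $f(0)$. A rational function coincides with its approximants of high order, so **we assume throughout that $f$ is not rational**.

The obstacle to convergence is that $[n/n]$ may have poles where $f$ has none. Wallin [17] constructed an entire function whose diagonal approximants are unbounded at every $z\neq0$. The two main positive results therefore concern convergence in capacity. The theorem of Nuttall [12] and Pommerenke [13] covers single-valued functions whose singularities have capacity zero. Stahl's theorem [16] covers the corresponding multivalued functions. For functions that are only analytic in the unit ball, even convergence in capacity can fail [9], [14].

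In 1961, Baker, Gammel and Wills [3] conjectured that for $f$ meromorphic in the unit ball, some subsequence converges locally uniformly there, away from the poles of $f$. Lubinsky [11] disproved this with the Rogers-Ramanujan continued fraction, and Buslaev [6] then found an algebraic counterexample. Lubinsky went on to ask whether the following much weaker statement survives [11, Problem 8.2(II)].

**Problem (Lubinsky).** *Let $f$ be meromorphic in the unit ball and analytic at $0$. Is*

$$\liminf_{n\to\infty}\,\bigl|f-[n/n]\bigr|(z)=0 \tag{1.2}$$

*at each point $z$ of the ball that is not a pole of $f$?*

Convergence in capacity says nothing about a prescribed point. To our knowledge, (1.2) has been open even for entire functions, and for general $f$ in every neighbourhood of $0$.

The closest earlier results assume that the continued fraction of $f$ has bounded coefficients. In that setting, Aptekarev, Kaliaguine and Van Assche [1] proved (1.2) on the resolvent set of the associated tridiagonal operator. Refinements that choose between two consecutive convergents may be found in [4] and [5]. Baker [2] proposed, as a general replacement for the conjecture, that finitely many subsequences be patched together. The counterexample in [11] also points this way: Lemma 6.3 there shows that the spurious poles of consecutive convergents keep apart. Uniform convergence results such as [7] and [10] assume either that spurious poles are absent, or that the Maclaurin coefficients satisfy special conditions. We make none of these assumptions.

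Put $Q_{-1}:=0$. For $k\geq0$ and $\lambda>0$, define the *patched approximant*

$$
[k/k]_\lambda(z):=\begin{cases}[k/k](z), & |Q_k(z)|\ge\lambda|Q_{k-1}(z)|,\\[2pt] [k-1/k-1](z), & |Q_k(z)|<\lambda|Q_{k-1}(z)|.\end{cases} \tag{1.3}
$$

Thus a single lemniscate decides which of two consecutive Padé approximants is used.

**Theorem 1.1.** *Let $f$ be analytic at $0$.*

(a) *Let $f$ be meromorphic in the unit ball, and let $0<r<\frac1{300}$. There exist integers $k_n\le n$ with $k_n\to\infty$, and numbers $\lambda_n>0$, such that*

$$\sup_K\bigl|f-[k_n/k_n]_{\lambda_n}\bigr|=O\bigl((300r)^n\bigr)$$

*for each compact $K\subset\{|z|\le r\}$ containing no pole of $f$. In particular,*

$$\liminf_{n\to\infty}\bigl|f-[n/n]\bigr|(z)^{1/n}\le 300|z| \tag{1.4}$$

*at every $z$ with $|z|<\frac1{300}$ that is not a pole.*

(b) *Let $f$ be meromorphic in $\mathbb C$. There exist integers $k_n\le n$ with $k_n\to\infty$, and numbers $\lambda_n>0$, such that*

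$$\lim_{n\to\infty}\ \sup_K\bigl|f-[k_n/k_n]_{\lambda_n}\bigr|^{1/n}=0$$

*for each compact $K\subset\mathbb C$ containing no pole of $f$. In particular, (1.2) holds at every point of the plane that is not a pole.*

So once patching is allowed, the conclusion of the Baker-Gammel-Wills conjecture holds globally for every function meromorphic in the plane, and near $0$ for every analytic function. The proof of (a) computes $k_n$ and $\lambda_n$ from $r$ and the first $2n+1$ Maclaurin coefficients.

We should say what is not proved. Part (a) does not cover the whole unit ball, and the radius $\frac1{300}$ is not sharp. Also, the alternative in (1.3) that is used at a given point may change with $n$. We do not claim that finitely many fixed subsequences serve all points.

Section 2 states three more general results. Section 3 collects the identities we need, and Section 4 contains the main step, a bisection of the range of indices. The theorems of Section 2 are proved in Sections 5 and 6, and Theorem 1.1 in Section 7. Section 8 lists some remaining questions.

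## 2. Patched approximants in general domains

For $f$ analytic in a domain $\Omega$, let

$$\mathcal E_n(f;\Omega):=\inf\ \sup_\Omega|f-U/V|,$$

where the infimum is over rational functions $U/V$ with $\deg U,\deg V\le n$. Wallin's example shows that this quantity does not control the uniform error of $[n/n]$ up to a geometric factor. It does control that of a patched approximant.

**Theorem 2.1.** *Let $\Omega$ be a bounded domain containing $0$, and let $K\subset\Omega$ be compact. There is a constant $C$, depending only on $K$ and $\Omega$, with the following property. For each $f$ analytic in $\Omega$ and each $n\ge1$, there exist $k\le n$ and $\lambda>0$ such that*

$$\sup_K\bigl|f-[k/k]_\lambda\bigr|\le C^n\,\mathcal E_n(f;\Omega). \tag{2.1}$$

The domain may be multiply connected, and the Padé table need not be normal. As a consequence we obtain a form of the Nuttall-Pommerenke theorem with no exceptional set.

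**Theorem 2.2.** *Let $E\subset\overline{\mathbb C}\setminus\{0\}$ be compact and of capacity zero. Let $f$ be meromorphic in $\overline{\mathbb C}\setminus E$ and analytic at $0$. There exist integers $k_n\le n$ with $k_n\to\infty$, and numbers $\lambda_n>0$, such that*

$$\lim_{n\to\infty}\ \sup_K\bigl|f-[k_n/k_n]_{\lambda_n}\bigr|^{1/n}=0$$

*for each compact $K\subset\mathbb C\setminus E$ containing no pole of $f$.*

When $f$ has branchpoints, $\mathcal E_n$ decreases only geometrically, and the factor $C^n$ may be too large. In that case we show that an exact rate of convergence in capacity passes, without loss, to uniform convergence.

**Theorem 2.3.** *Let $f$ be analytic in a domain $D\subset\mathbb C$ containing $0$. Let $G:D\to[0,1)$ be continuous and vanish exactly at $0$. Assume that*

$$\bigl|f-[n/n]\bigr|^{1/(2n)}\to G\quad\text{in capacity on compact subsets of } D\setminus\{0\}. \tag{2.2}$$

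*Let $K\subset D$ be compact and $0<\varepsilon\le1$. For each sufficiently large $n$, there exist $k$ with $n<k\le(1+\varepsilon)n$, and $\lambda>0$, such that*

$$\bigl|f-[k/k]_\lambda\bigr|(z)\le\bigl(G(z)+\varepsilon\bigr)^{2k},\qquad z\in K. \tag{2.3}$$

Here (2.2) means that on each such compact set, and for each $\kappa>0$, the points where the two sides differ by at least $\kappa$ form a set whose logarithmic capacity tends to $0$.

Suppose that $f$ continues analytically along every path from $0$ that avoids some compact set of capacity zero, and that the continuation is not single-valued. Stahl [16, Theorem 1.2] proved that (2.2) then holds in the extremal domain of single-valued continuation, with $G=e^{-g}$. Here $g$ is the Green function of that domain with pole at $0$. (We have moved his expansion point from $\infty$ to $0$, and we omit $\infty$ and any poles of $f$ from the domain.) This gives:

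**Corollary 2.4.** *For every function in Stahl's class, and in particular for every nonrational algebraic function analytic at $0$, (2.3) holds in the extremal domain with $G=e^{-g}$.*

By Buslaev's example [6], locally uniform convergence in this corollary cannot in general be obtained from one approximant instead of two.

## 3. Preliminaries

In Sections 3 and 4, $f$ is meromorphic in a domain containing $0$, and analytic at $0$. We fix $\rho>0$, and for polynomials $p$ we write

$$\|p\|:=\max_{|z|\le\rho}|p(z)|.$$

The function $f$ need not be defined on all of this ball.

Along with $Q_{-1}=0$, put $P_{-1}:=-1$ and $R_{-1}:=1$. For $-1\le i<j$, let

$$W_{ij}:=Q_jR_i-Q_iR_j=Q_iP_j-Q_jP_i,\qquad a_i:=\max\{2i+1,0\}.$$

In particular, $W_{-1,j}=Q_j$. The next lemma is classical.

**Lemma 3.1.** (a) *$W_{ij}/z^{a_i}$ is a polynomial of degree at most $j-i-1$.*

(b) *For $i<l<j$,*

$$W_{ij}R_l=W_{lj}R_i+W_{il}R_j. \tag{3.1}$$

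(c) *If $W_{ij}\not\equiv0$ and $i<l<j$, then $W_{lj}$ and $W_{il}$ are not both identically zero.*

*Proof.* For $i=-1$, (a) is clear. For $i\ge0$, the first expression for $W_{ij}$ is $O(z^{2i+1})$, and the second has degree at most $i+j$. Part (b) follows on expanding the right-hand side. Part (c) follows from (b), as $R_l\not\equiv0$. ∎

When $W_{ij}\not\equiv0$ and $\lambda>0$, we attach to the pair $(i,j)$ the function

$$\Phi_{ij}^\lambda(z):=\frac{\max\{\lambda|R_i(z)|^2,\ \lambda^{-1}|R_j(z)|^2\}}{\|W_{ij}\|\,(|z|/\rho)^{a_i}}. \tag{3.2}$$

Both $R_i^2/z^{a_i}$ and $R_j^2/z^{a_i}$ are analytic at $0$. Hence $\log\Phi_{ij}^\lambda$ is subharmonic wherever $f$ is analytic, whatever poles the approximants may have. More generally, if $B\not\equiv 0$ is a polynomial, then $\log(|B|^2\Phi_{ij}^\lambda)$ is subharmonic wherever $Bf$ is analytic.

For consecutive indices, $\Phi$ bounds the error of the patched approximant.

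**Lemma 3.2.** *Let $k\geq 0$ and $W_{k-1,k}\not\equiv0$. Wherever $f$ is analytic,*

$$\bigl|f-[k/k]_\lambda\bigr|\le2\,\Phi_{k-1,k}^\lambda .$$

*Proof.* The left-hand side vanishes at $0$, so let $z\ne0$. By Lemma 3.1(a), $W:=W_{k-1,k}$ is a nonzero constant multiple of $z^{a_{k-1}}$. The denominator in (3.2) is therefore $|W(z)|\neq0$. Call the numerator $N$, and note that $|R_{k-1}R_k|\le N$.

If $|Q_k|\ge\lambda|Q_{k-1}|$ at $z$, then

$$|W|\le|Q_k|\bigl(|R_{k-1}|+\lambda^{-1}|R_k|\bigr).$$

So $Q_k(z)\ne0$, and $|R_k/Q_k|\le2N/|W|$. Otherwise $Q_{k-1}(z)\ne0$, and

$$|W|\le|Q_{k-1}|\bigl(\lambda|R_{k-1}|+|R_k|\bigr).$$

This gives $|R_{k-1}/Q_{k-1}|\le2N/|W|$. ∎

We denote the geometric mean of a function $F\ge0$ over a circle by

$$M(F;z_0,\delta):=\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}\log F(z_0+\delta e^{i\theta})\,d\theta\Bigr).$$

**Lemma 3.3.** *Let $\delta>0$ and $|z_0|+\delta\le\rho$. If $p$ is a polynomial of degree at most $d$ with $\|p\|=1$, then*

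$$M(|p|;z_0,\delta)\ge\bigl(\delta/(2\rho)\bigr)^d .$$

*Proof.* Write $p=c\prod(z-\zeta)$, so that $1\le|c|\prod(\rho+|\zeta|)$. The geometric mean of $|z-\zeta|$ is $m:=\max\{\delta,|\zeta-z_0|\}$, and

$$\rho+|\zeta|\le\rho+|z_0|+m\le(2\rho-\delta)+m\le2\rho m/\delta .$$

Multiply over the zeros $\zeta$. ∎

## 4. Bisection

It is easy to make $\Phi_{ij}^\lambda$ small when $i$ and $j$ are far apart, but Lemma 3.2 needs consecutive indices. We pass from one case to the other by repeatedly halving the gap. The loss at each step is exponential in the current *gap*, and not in the indices themselves. The total loss is therefore only exponential in the initial gap.

**Lemma 4.1.** *Let $-1\le i<l<j$, $W_{ij}\not\equiv0$ and $\lambda>0$. Put*

$$\alpha:=\|W_{lj}\|,\qquad\beta:=\|W_{il}\|,\qquad\gamma:=\|W_{ij}\|,$$

*and define*

$$(i',j',\lambda'):=\begin{cases}(l,\ j,\ \lambda\gamma/\alpha),&\alpha\ge\lambda\beta,\\[2pt] (i,\ l,\ \lambda\beta/\gamma),&\alpha<\lambda\beta.\end{cases} \tag{4.1}$$

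*Then $W_{i'j'}\not\equiv0$. Moreover, there is a polynomial $p$ with $\deg p\le j-i-1$ and $\|p\|=1$, such that*

$$|p(z)|^2\,(|z|/\rho)^{a_{i'}-a_i}\,\Phi_{i'j'}^{\lambda'}(z)\le4\,\Phi_{ij}^\lambda(z) \tag{4.2}$$

*at all points with $0<|z|\le\rho$ where $f$ is analytic.*

*Proof.* By Lemma 3.1(c), $\alpha>0$ in the first case of (4.1), and $\beta>0$ in the second. Let

$$p(z):=\frac{W_{ij}(z)}{\gamma\,(z/\rho)^{a_i}} .$$

This polynomial has the stated degree and norm. Both $W_{lj}$ and $W_{il}$ are divisible by $z^{a_i}$. The maximum principle gives, for $|z|\le\rho$,

$$|W_{lj}(z)|\le\alpha(|z|/\rho)^{a_i},\qquad|W_{il}(z)|\le\beta(|z|/\rho)^{a_i}.$$

Let $N:=\max\{\lambda|R_i|^2,\lambda^{-1}|R_j|^2\}$. Then (3.1) yields

$$\gamma\,|p|\,|R_l|\le\alpha|R_i|+\beta|R_j|\le(\alpha+\lambda\beta)\sqrt{N/\lambda}. \tag{4.3}$$

If $\alpha\ge\lambda\beta$, then (4.3) and the definition of $N$ give

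$$\frac{|p|^2\lambda'|R_l|^2}{\alpha}\le\frac{4N}\gamma,\qquad\frac{|R_j|^2}{\lambda'\alpha}\le\frac N\gamma .$$

If $\alpha<\lambda\beta$, they give

$$\frac{\lambda'|R_i|^2}{\beta}\le\frac N\gamma,\qquad\frac{|p|^2|R_l|^2}{\lambda'\beta}\le\frac{4N}\gamma .$$

As $|p|\le1$, either pair of inequalities implies (4.2). ∎

Inequality (4.2) gives no information at the zeros of $p$. Subharmonicity takes care of those points.

**Lemma 4.2.** *Let $-1\le i<j$, $L:=j-i$, $W_{ij}\not\equiv0$ and $\lambda>0$. There exist $k$ with $i<k\le j$, and $\mu>0$, such that $W_{k-1,k}\not\equiv0$ and the following holds. Suppose that $\delta>0$, that $|z_0|+\delta\le\rho$, and that $B\not\equiv0$ is a polynomial for which $Bf$ is analytic on $\{|z-z_0|\le\delta\}$. Then*

$$\bigl(|B|^2\Phi_{k-1,k}^\mu\bigr)(z_0)\le4L^2\Bigl(\frac{16\rho^6}{\delta^6}\Bigr)^{L-1}M\bigl(|B|^2\Phi_{ij}^\lambda;z_0,\delta\bigr). \tag{4.4}$$

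*The numbers $k$ and $\mu$ do not depend on $z_0$, $\delta$ or $B$.*

*Proof.* Apply Lemma 4.1 repeatedly, taking for $l$ the integer part of the mean of the two current indices. Stop when the indices are consecutive, and call the final triple $(k-1,k,\mu)$.

A step replaces a gap $L'$ by a gap $L''\le\lceil L'/2\rceil$, so $L''-1\le(L'-1)/2$. Hence the number $\nu$ of steps satisfies $2^\nu\le2L$. Also, the polynomials $p_1,\dots,p_\nu$ supplied by Lemma 4.1 have total degree at most $2(L-1)$. Finally, $0\le a_{k-1}-a_i\le2(L-1)$. Combining the inequalities (4.2), we obtain

$$|p_1\cdots p_\nu|^2\,(|z|/\rho)^{2(L-1)}\,|B|^2\Phi_{k-1,k}^\mu\le4L^2\,|B|^2\Phi_{ij}^\lambda$$

at all but finitely many points of the circle $|z-z_0|=\delta$.

Take geometric means over this circle. By Lemma 3.3, the mean of $|p_1\cdots p_\nu|^2$ is at least $(\delta/(2\rho))^{4(L-1)}$. The mean of $|z|$ is at least $\delta$. By subharmonicity, the mean of $|B|^2\Phi_{k-1,k}^\mu$ is at least its value at $z_0$. Together these give (4.4). ∎

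## 5. Proof of Theorems 2.1, 2.2

*Proof of Theorem 2.1.* We may assume that $K\neq\emptyset$ and $\mathcal E_n(f;\Omega)<\infty$. Choose $\rho$ with $\Omega\subset\{|z|\le\rho\}$, and $\delta>0$ with

$$K_\delta:=\{z:\operatorname{dist}(z,K)\le\delta\}\subset\Omega .$$

Choose a cycle $\Gamma$ in $\Omega\setminus(K_\delta\cup\{0\})$ with winding number $1$ about each point of $K_\delta\cup\{0\}$, and winding number $0$ about each point outside $\Omega$.

We first estimate $R_n$ by the usual contour integral. Let $U/V$ be in lowest terms, with $\deg U,\deg V\le n$ and $f-U/V$ bounded in $\Omega$. Then $V$ has no zeros in $\Omega$. We have

$$VR_n=Q_n(Vf-U)+S,\qquad S:=Q_nU-VP_n,\qquad\deg S\le2n.$$

For $z\in K_\delta\setminus\{0\}$, the residues of $S(u)/(u^{2n+1}(u-z))$ add up to zero. Cauchy's formula, applied to the analytic function $VR_n/z^{2n+1}$, therefore gives

$$R_n(z)=\frac1{2\pi i}\int_\Gamma\Bigl(\frac zu\Bigr)^{2n+1}\frac{V(u)}{V(z)}\,Q_n(u)\Bigl(f-\frac UV\Bigr)(u)\,\frac{du}{u-z}.$$

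For each zero $\zeta$ of $V$,

$$\Bigl|\frac{u-\zeta}{z-\zeta}\Bigr|\le1+\frac{2\rho}{\operatorname{dist}(K_\delta,\mathbb C\setminus\Omega)} .$$

Taking the infimum over $U/V$, we find $C_1=C_1(K,\Omega)$ such that

$$\max_{K_\delta}|R_n|\le\eta\,\|Q_n\|,\qquad\eta:=C_1^n\,\mathcal E_n(f;\Omega). \tag{5.1}$$

Here $\eta>0$, since $f$ is not rational.

Now take $(i,j)=(-1,n)$ and $\lambda=\eta\|Q_n\|$. As $W_{-1,n}=Q_n$, $R_{-1}=1$ and $a_{-1}=0$, (5.1) says that $\Phi_{-1,n}^\lambda\le\eta$ on $K_\delta$. Apply Lemma 4.2 with $B=1$, and then Lemma 3.2. We obtain $k\le n$ and $\mu>0$ such that, for every $z_0\in K$,

$$\bigl|f-[k/k]_\mu\bigr|(z_0)\le8(n+1)^2\bigl(16\rho^6/\delta^6\bigr)^n\,C_1^n\,\mathcal E_n(f;\Omega).$$

This proves (2.1). ∎

The next lemma is a classical consequence of Walsh's interpolation method [18]. We include its short proof.

**Lemma 5.1.** *Let $f$ and $E$ be as in Theorem 2.2. Let $\Omega$ be a bounded domain containing $0$, whose closure contains no point of $E$ and no pole of $f$. Then $\mathcal E_n(f;\Omega)^{1/n}\to0$.*

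*Proof.* The substitution $w=1/z$ preserves the degree of a rational function. Let $F$ be the image of the union of $E$ and the poles of $f$. It is a compact subset of $\mathbb C$ of capacity zero, and $\varphi(w):=f(1/w)$ is analytic in $\overline{\mathbb C}\setminus F$. The image $\Sigma$ of $\overline\Omega$ lies at a distance $2s>0$ from $F$.

Let $0<\varepsilon<s$. As $F$ has capacity zero, there is a monic polynomial $T$, of some degree $d\geq1$ and with zeros in $F$, such that $|T|<\varepsilon^d$ on $F$. Choose a cycle $\Gamma$ that surrounds $F$ once, within the open set where $|T|<\varepsilon^d$ and $\operatorname{dist}(\cdot,F)<s$. For $w\in\Sigma$,

$$\varphi(w)=\varphi(\infty)+\frac1{2\pi i}\int_\Gamma\frac{\varphi(u)\,du}{w-u}.$$

Insert the factor $1-(T(u)/T(w))^m$ in the integrand, where $m=\lfloor n/d\rfloor$. The right-hand side becomes a rational function of degree at most $n$, and it changes on $\Sigma$ by $O((\varepsilon/s)^{md})$. Thus $\limsup\mathcal E_n(f;\Omega)^{1/n}\le\varepsilon/s$. Let $\varepsilon\to0$. ∎

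*Proof of Theorem 2.2.* Remove $E$ and the poles of $f$ from $\mathbb C$. What remains is a domain, because a closed set of capacity zero does not separate the plane. Exhaust it by increasing compact sets $K_1,K_2,\dots$, so that every compact subset lies in one of them. Each $K_m$ lies in a domain $\Omega_m$ as in Lemma 5.1.

By Theorem 2.1 and Lemma 5.1, there are integers $n_1<n_2<\cdots$ with the following property. For $n\ge n_m$, some patched approximant of order at most $n$ has error at most $m^{-n}$ on $K_m$. Use that approximant for $n_m\le n<n_{m+1}$. This gives the asserted limit.

It remains to see that $k_n\to\infty$. Suppose that $k_n=k$ for infinitely many $n$. Then at each point of an open set, $f$ equals one of at most two fixed rational functions. By the identity theorem, $f$ is rational, contrary to assumption. ∎

## 6. Proof of Theorem 2.3

We now start the bisection from a gap that is a small fraction of $n$. To bound $\Phi$ for the initial pair, we use a third approximant. Write $e_m:=f-[m/m]$.

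**Lemma 6.1.** *Let $n\ge0$, $h\ge1$ and $(i,l,j)=(n,n+h,n+2h)$. Assume that the three corresponding approximants are distinct, and put $\lambda:=\|W_{lj}\|/\|W_{il}\|$. Let $\delta>0$ and $|z_0|+\delta\le\rho$, and let $f$ be analytic on $\{|z-z_0|\le\delta\}$. Suppose that on the circle $|z-z_0|=\delta$, the errors are finite and satisfy*

$$0<4|e_j|\le2|e_l|\le|e_i|,\qquad|e_l|\le\eta . \tag{6.1}$$

*Then*

$$M(\Phi_{ij}^\lambda;z_0,\delta)\le4\eta\,(2\rho/\delta)^{4h}.$$

*Proof.* Put $\omega:=W_{il}/W_{lj}$. From $W_{ab}=Q_aQ_b(e_a-e_b)$ and $R_a=Q_ae_a$, we obtain

$$R_i^2=\omega W_{ij}\,\frac{e_i^2(e_l-e_j)}{(e_i-e_l)(e_i-e_j)},\qquad R_j^2=\frac{W_{ij}}{\omega}\,\frac{e_j^2(e_i-e_l)}{(e_i-e_j)(e_l-e_j)} .$$

By (6.1), both quotients of errors have modulus at most $4\eta$ on the circle.

Next, $\lambda\omega=u/v$, where

$$u:=\frac{W_{il}}{\|W_{il}\|(z/\rho)^{a_i}},\qquad v:=\frac{W_{lj}}{\|W_{lj}\|(z/\rho)^{a_i}} .$$

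These are polynomials of norm $1$, with $\deg u<h$ and $\deg v<3h$. Also $|W_{ij}(z)|\le\|W_{ij}\|(|z|/\rho)^{a_i}$. So at all but finitely many points of the circle,

$$\Phi_{ij}^\lambda\le4\eta\max\{|u/v|,|v/u|\}\le4\eta/|uv| .$$

Now apply Lemma 3.3 to $u$ and to $v$. ∎

*Proof of Theorem 2.3.* Choose $s>0$ so that the ball $\{|z|\le s\}$ lies in $D$, and $G\le\varepsilon/4$ on it. Let

$$K':=\{z\in K:|z|\ge s\}\cup\{|z|=s\}.$$

It suffices to find $k$ in the required range, and $\mu>0$, such that $W_{k-1,k}\not\equiv0$ and

$$2\Phi_{k-1,k}^\mu\le(G+\varepsilon/2)^{2k}\quad\text{on }K'. \tag{6.2}$$

Indeed, the maximum principle then gives $2\Phi_{k-1,k}^\mu\le(3\varepsilon/4)^{2k}$ for $|z|\le s$, and Lemma 3.2 gives (2.3).

Choose $\delta>0$ so small that $K'':=\{z:\operatorname{dist}(z,K')\le2\delta\}$ lies in $D\setminus\{0\}$, and

$$G(z)\le G(z_0)+\varepsilon/8\qquad\text{for } z_0\in K',\ |z-z_0|\le2\delta .$$

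Choose $\rho$ with $K''\subset\{|z|\le\rho\}$, and put

$$A:=\Bigl(\frac{16\rho^6}{\delta^6}\Bigr)^2\Bigl(\frac{2\rho}\delta\Bigr)^4,\qquad\theta:=\frac{1+\varepsilon/4}{1+\varepsilon/2}<1 .$$

Fix $\tau\in(0,\varepsilon/2)$ so small that

$$\bigl(A(2/\varepsilon)^4\bigr)^\tau\theta^2<1. \tag{6.3}$$

Let $h:=\lfloor\tau n\rfloor$ and $(i,l,j):=(n,n+h,n+2h)$. For $\kappa>0$, consider the compact sets

$$X_m:=\Bigl\{z\in K'':\bigl||e_m(z)|^{1/(2m)}-G(z)\bigr|\ge\kappa\Bigr\}.$$

They include the poles of $[m/m]$ in $K''$.

On $K''$, the function $G$ is bounded away from $0$ and from $1$. For small $\kappa$, and at points of $K''$ outside $X_m\cup X_{m+h}$,

$$\Bigl|\frac{e_{m+h}}{e_m}\Bigr|\le\Bigl(\frac{G+\kappa}{G-\kappa}\Bigr)^{2m}(G+\kappa)^{2h}.$$

Fix $\kappa\le\varepsilon/8$ so small that $0<G-\kappa<G+\kappa<1$ on $K''$, and that the right-hand side tends uniformly to $0$ for $m=i$ and $m=l$. Then for large $n$, on $K''\setminus(X_i\cup X_l\cup X_j)$,

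$$0<4|e_j|\le2|e_l|\le|e_i|<\infty,\qquad|e_l|\le(G+\varepsilon/8)^{2n}. \tag{6.4}$$

Let $z_0\in K'$. The map $z\mapsto|z-z_0|$ does not increase distances. So it takes $X_m$ to a set of length at most $4\operatorname{cap}X_m$ [15, Theorems 5.3.1, 5.3.2]. By (2.2), these three lengths add up to less than $\delta$ once $n$ is large, uniformly in $z_0$. Hence some circle $|z-z_0|=\delta'$, with $\delta\le\delta'\le2\delta$, misses $X_i\cup X_l\cup X_j$.

On that circle (6.4) holds. Thus the three approximants are distinct, and (6.1) holds with $\eta=(G(z_0)+\varepsilon/4)^{2n}$.

Take $\lambda$ from Lemma 6.1, and then $k$ and $\mu$ from Lemma 4.2, with $L=2h$ and $B=1$. None of these depends on $z_0$, and $n<k\le n+2h\le(1+\varepsilon)n$. Applying both lemmas on the circle of radius $\delta'\ge\delta$, we obtain

$$2\Phi_{k-1,k}^\mu(z_0)\le128h^2A^h\bigl(G(z_0)+\varepsilon/4\bigr)^{2n}.$$

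On the other hand,

$$\bigl(G(z_0)+\varepsilon/2\bigr)^{2k}\ge\bigl(G(z_0)+\varepsilon/2\bigr)^{2n}(\varepsilon/2)^{4h}.$$

So the ratio of the left side of (6.2) to the right side is at most

$$128h^2\bigl(A(2/\varepsilon)^4\bigr)^h\theta^{2n}.$$

By (6.3), this tends to $0$. ∎

## 7. Proof of Theorem 1.1

Part (b) is the case $E=\{\infty\}$ of Theorem 2.2. For (a), we repeat the argument of Section 5 with explicit constants.

Let $\sigma:=0.99$, $\rho:=7r$ and $\delta:=6r$. Let $B$ be the monic polynomial whose zeros are the poles of $f$ in $|z|\le\sigma$, counted with multiplicity. Below, $C_1,C_2,C_3$ depend only on $f$.

For $n\ge\deg B$, the polynomial $BP_n$ has degree at most $2n$. As in Section 5, this gives

$$(BR_n)(z)=\frac1{2\pi i}\int_{|u|=\sigma}\Bigl(\frac zu\Bigr)^{2n+1}\frac{(BfQ_n)(u)}{u-z}\,du,\qquad|z|\le\rho .$$

Since $Q_n$ has degree at most $n$, we have $\max_{|u|=\sigma}|Q_n(u)|\le(\sigma/\rho)^n\|Q_n\|$. Hence

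$$\max_{|z|\le\rho}|BR_n|\le C_1(\rho/\sigma)^n\|Q_n\| .$$

Take $(i,j)=(-1,n)$ and $\lambda=\rho^n\|Q_n\|$. Then for $|z|\le\rho$,

$$|B|^2\Phi_{-1,n}^\lambda=\max\Bigl\{\rho^n|B|^2,\ \frac{|BR_n|^2}{\rho^n\|Q_n\|^2}\Bigr\}\le C_2\Bigl(\frac\rho{\sigma^2}\Bigr)^n .$$

Let $k_n$ and $\lambda_n$ be the numbers $k$ and $\mu$ of Lemma 4.2. They are found by iterating (4.1), which involves only $r$ and the polynomials $P_m,Q_m$ with $m\le n$.

If $|z_0|\le r$, then $|z_0|+\delta\le\rho$. If moreover $z_0$ is not a pole of $f$, Lemmas 3.2 and 4.2 give

$$|B(z_0)|^2\,\bigl|f-[k_n/k_n]_{\lambda_n}\bigr|(z_0)\le8C_2(n+1)^2\Bigl(16\Bigl(\frac76\Bigr)^6\frac{7r}{\sigma^2}\Bigr)^n .$$

Now $16\cdot(7/6)^6\cdot7/\sigma^2<289$, so the right-hand side is at most $C_3(300r)^n$. This is the first assertion of (a). That $k_n\to\infty$ follows as in the proof of Theorem 2.2.

Finally, (1.4) is trivial at $z=0$. For any other $z$ in question, take $r=|z|$. The patched approximant at $z$ equals $[m_n/m_n](z)$ for some $m_n\in\{k_n-1,k_n\}$. Then $m_n\to\infty$ and $m_n\le n$, so

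$$\bigl|f-[m_n/m_n]\bigr|(z)=O\bigl((300|z|)^{m_n}\bigr).$$

This proves (1.4). ∎

## 8. Conclusions

The counterexamples in [6] and [11] show that every diagonal approximant of high order may have a spurious pole. Our theorems show that, in the regions they cover, there are infinitely many consecutive pairs whose members never fail at the same point.

The proofs give a little more than was stated. At a point $z\ne0$, put

$$x:=(\lambda^{1/2}R_{k-1},\ \lambda^{-1/2}R_k),\qquad y:=(\lambda^{1/2}Q_{k-1},\ \lambda^{-1/2}Q_k).$$

Let $c\in\mathbb C^2$ be a unit vector with $|c_1y_1+c_2y_2|\ge\chi|y|$, where $\chi>0$. Since $|W_{k-1,k}|\le|x||y|$,

$$\Bigl|f-\frac{c_1\lambda P_{k-1}+c_2P_k}{c_1\lambda Q_{k-1}+c_2Q_k}\Bigr|\le\frac{|x|}{\chi|y|}\le\frac2\chi\,\Phi_{k-1,k}^\lambda .$$

So at each point, all these modified approximants are close to $f$, except for $c$ near a single direction. This is convergence in the general sense that Jacobsen [8] introduced for continued fractions, here along a subsequence and locally uniformly in $z$.

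We have made little effort to optimize the constants in Section 4.

**Problem 8.1.** *What is the largest number that can replace $\frac1{300}$ as the radius of convergence in Theorem 1.1(a)? Is it the same for (1.2) as for uniform convergence of patched approximants?*

Our method does not bound the size of the set where one member of a pair fails. In particular, it does not settle the local form of [11, Problem 8.2(I)].

**Problem 8.2.** *Does every function analytic at $0$ have a subsequence of unpatched diagonal approximants that converges in logarithmic capacity in some neighbourhood of $0$?*
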